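# Exact scalar and tensor spectra beyond power-law inflation in a generalized gravity theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct single-field inflationary models in scalar-tensor gravity whose background, scalar spectrum and tensor spectrum are all obtained exactly, with a time-dependent ratio $z_s/z_t$. The first model is solved by Hankel functions in both sectors, and finite chains of it approximate the two spectra of a general background to any accuracy. The second model has an explicit analytic potential. Its two spectra are given at every wavenumber by one thermodynamic Bethe ansatz equation, which we solve by an iteration that is proved to converge. A member of this family has $n_s=0.9710\pm0.0004$ and $0.0061<r<0.0064$, where the uncertainties are proved bounds. These values agree with the Planck, ACT, SPT, BICEP/Keck and DESI constraints.

## I. Introduction

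Inflation traces the structure of the universe to vacuum fluctuations amplified by an accelerated expansion [1]. In a scalar-tensor theory [2], the scalar and tensor fluctuations obey two Schrödinger equations governed by background functions $z_s$ and $z_t$ [3]. The two functions are tied by a nonlinear relation, so a choice that makes one equation solvable usually spoils the other.

The classical exception is power-law inflation [4]. It predicts a tensor-to-scalar ratio $r\simeq0.24$ for a scalar index $n_s\simeq0.97$, whereas the data require $r<0.034$ [5]. Easther [6] and Starobinsky [7] found further solutions of the scalar equation. Martin and Schwarz [8] solved either equation by Whittaker functions, but not both on the same background. Some holographic domain walls are solvable in both sectors [9], although they are not models of the observed spectra.

Belinchón, González and Herrera [10] proposed to prescribe the ratio $z_s/z_t$ in the Jordan frame. A constant ratio returns the power-law spectra. For their time-dependent ratio the tensor equation is solved exactly, while $z_s''/z_s$ is replaced by three terms of its late-time expansion. Their fitted parameters also give $z_s^2>2z_t^2$, which corresponds to a decelerating Einstein frame.

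More recently, exact backgrounds beyond slow roll were constructed in Refs. [11,12], and in Ref. [12] the spectra were computed numerically and semi-analytically. The spectra have also been expressed through Jost functions for the purpose of inverse scattering [13]. Putti and Roest [14] obtained exact spectra compatible with the data by adding a second field to power-law inflation. To our knowledge, no single-field model solved exactly in both sectors has been compatible with the data.

In this article we construct such models. We prescribe the velocity of the canonical field in conformal time, which makes the background equation linear and relates the two mode equations simply. When this velocity is a power of time, both become generalized Mathieu equations. Their functional relation and thermodynamic Bethe ansatz (TBA) equation are due to Al. Zamolodchikov [15] and were developed by Fioravanti and Gregori [16], within the correspondence of Ref. [17]. We identify the cosmology that they solve, and prove that they determine its spectra uniquely.

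Sections II and III treat the background and the perturbations. Section IV contains the solutions in Hankel functions (model I). Section V contains the main result (model II) and the comparison with the data. We conclude in Section VI. The speed of light, $\hbar$ and $8\pi G$ are set to one.

## II. Background equations

We consider the Jordan-frame action
$$
S=\int d^4x\sqrt{-g}\left[\frac{F(\varphi)}2R-\frac{\omega(\varphi)}2(\partial\varphi)^2-V(\varphi)\right],\tag{1}
$$
with $F>0$ and $2\omega F+3F_{,\varphi}^2>0$, and the metric $ds^2=a^2(-d\eta^2+d\mathbf x^2)$. We use $\tau=-\eta$, so the remote past is $\tau\to\infty$. A prime denotes $d/d\tau$.

The Einstein frame has scale factor $z_t=a\sqrt F$, potential $\hat V=V/F^2$ and a canonical field $\phi$ defined by
$$
\left(\frac{d\phi}{d\varphi}\right)^2=\frac\omega F+\frac{3F_{,\varphi}^2}{2F^2}.\tag{2}
$$
In terms of $b_t=1/z_t$ its Hubble rate is $H=b_t'$. The Friedmann and Raychaudhuri equations are $3b_t'^2=\frac12b_t^2\phi'^2+\hat V$ and $b_t''=\frac12\phi'^2b_t$. The field equation follows from them when $\phi'\ne0$.

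We define a positive function $\lambda(\tau)$ by $\phi'=-\sqrt2/\lambda$ and obtain
$$
b_t''=\frac{b_t}{\lambda^2},\qquad \hat V=3b_t'^2-\frac{b_t^2}{\lambda^2}.\tag{3}
$$
(See Ref. [18] for another linear form of the background equations.) Given $\lambda$ and a positive solution $b_t$, the Jordan-frame model is reconstructed for any admissible $F$ and $\omega$, on the range of $\phi(\varphi)$, by
$$
V(\varphi)=F^2\,\hat V(\phi(\varphi)),\qquad a=\frac1{b_t\sqrt F}.\tag{4}
$$

## III. Perturbations

The scalar and tensor modes satisfy [3]
$$
v_k''+\left(k^2-\frac{z_s''}{z_s}\right)v_k=0,\qquad u_k''+\left(k^2-\frac{z_t''}{z_t}\right)u_k=0,\tag{5}
$$
with $z_s=z_t^2|\phi'/z_t'|$. In the vacuum state both approach $e^{ik\tau}/\sqrt{2k}$ as $\tau\to\infty$. The spectra, with the two tensor polarizations summed, are
$$
\mathcal P_R=\frac{k^3}{2\pi^2}\left|\frac{v_k}{z_s}\right|^2,\qquad \mathcal P_g=\frac{4k^3}{\pi^2}\left|\frac{u_k}{z_t}\right|^2 .\tag{6}
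$$
As usual, $r=\mathcal P_g/\mathcal P_R$, $n_s-1=d\ln\mathcal P_R/d\ln k$ and $n_T=d\ln\mathcal P_g/d\ln k$.

We put $b_s=\sqrt2/z_s$. The relation $z_s^2=2z_t^2[1+(z_t/z_t')']$ of Ref. [10] becomes
$$
b_s=\lambda b_t'.\tag{7}
$$
The Einstein frame accelerates when $\epsilon\equiv z_s^2/(2z_t^2)=b_t^2/b_s^2<1$. Equation (3) gives $b_s'=\lambda'b_t'+b_t/\lambda$ and then $b_s''=(\lambda''+1/\lambda)b_t'$. Hence $b_i''=U_ib_i$ for $i=s,t$, where
$$
U_t=\frac1{\lambda^2},\qquad U_s=\frac1{\lambda^2}+\frac{\lambda''}\lambda .\tag{8}
$$

We now use the standard transformation that exchanges $z$ and $1/z$ [19]. Suppose that $U_i$ is integrable at infinity and that $b_i'/b_i\to0$ there. Let
$$
f_i''+(k^2-U_i)f_i=0,\qquad f_i\sim e^{ik\tau}\quad(\tau\to\infty),\tag{9}
$$
and write $W[f,b]=fb'-f'b$. The functions $W_i=W[f_i,b_i]$ and $\Pi_i=k^2f_i/b_i$ satisfy
$$
W_i'=b_i^2\,\Pi_i,\qquad \Pi_i'=-k^2W_i/b_i^2 .\tag{10}
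$$
This is Eq. (5) for $z_iW_i$, and $W_i/b_i\sim-ike^{ik\tau}$ fixes the normalization. We therefore have, at any time,
$$
\mathcal P_R=\frac{|W_s|^2}{8\pi^2},\qquad \mathcal P_g=\frac{2|W_t|^2}{\pi^2}.\tag{11}
$$
Note that $f_s$ and $f_t$ depend only on $\lambda$, and not on the solution chosen in Eq. (3).

## IV. Model I: $\lambda\propto\tau$

By Eq. (8), the two potentials coincide exactly when $\lambda$ is linear. We take $\lambda=\tau/\sqrt{p(p-1)}$ with $p>1$, so that $\tau=e^{-\phi/\sqrt{2p(p-1)}}$. Equations (3) and (7) give
$$
b_t=c_1\tau^p+c_2\tau^{1-p},\qquad b_s=\frac{pc_1\tau^p-(p-1)c_2\tau^{1-p}}{\sqrt{p(p-1)}},\tag{12}
$$
$$
\hat V=p(2p+1)c_1^2\tau^{2p-2}-\frac{8p(p-1)c_1c_2}{\tau}+(p-1)(2p-3)c_2^2\tau^{-2p},\tag{13}
$$
where $c_1>0$. The two terms of $b_t$ are the dual power laws of Ref. [20]. For $c_2\ne0$ the ratio $z_s/z_t$ depends on time. Inflation ends if $c_2>0$ and approaches de Sitter space if $c_2<0$.

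Up to a phase, $f_s=f_t=\sqrt{\pi k\tau/2}\,H^{(1)}_{p-1/2}(k\tau)$. The recurrences of the Hankel functions turn Eq. (11) into
$$
\mathcal P_g=\frac{k^3\tau}\pi\left|c_1\tau^pH^{(1)}_{p+1/2}(k\tau)-c_2\tau^{1-p}H^{(1)}_{p-3/2}(k\tau)\right|^2,\tag{14}
$$
$$
\mathcal P_R=\frac{k^3\tau}{16\pi p(p-1)}\left|pc_1\tau^pH^{(1)}_{p+1/2}(k\tau)+(p-1)c_2\tau^{1-p}H^{(1)}_{p-3/2}(k\tau)\right|^2.\tag{15}
$$
As $k\to0$ we find $n_s=3-2p$ and $r=16(p-1)/p$. A single linear $\lambda$ thus inherits the difficulty of power-law inflation.

The difficulty disappears if $\lambda$ is continuous and piecewise linear. The functions $b_t$, $b_t'$, $b_s$ and $\hat V$ are then continuous, and $\hat V$ has kinks, as in the model of Ref. [21]. On each segment Eq. (9) is solved by Hankel functions with a shifted argument, or by exponentials if $\lambda$ is constant. By Eq. (10), $W_i$ and $\Pi_i$ are continuous at the junctions. Both spectra are therefore given by finite products of explicit $2\times2$ matrices.

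To see how large this class is, take any background on $\tau\ge\tau_f$ with $\lambda\in C^2$, $H>0$, $\epsilon\le1$ and the asymptotics assumed in Eq. (9). Fix an interval $0<k_1\le k\le k_2$. We modify the background in two steps.

First, for $\tau>T$ we replace $\lambda$ by $\lambda(T)\tau/T$, keeping $b_t$ and $b_t'$ at $T$. The new potentials have $\int_T^\infty U_i\,d\tau=T/\lambda(T)^2$. This tends to zero along a sequence $T\to\infty$, because $\lambda^{-2}$ is integrable. Along that sequence the new value $b_s'/b_s=1/T+\sqrt\epsilon/\lambda$ at $T$ also tends to zero. Both backgrounds then have, at $\tau=T$,
$$
W_i=-ikb_ie^{ikT}[1+o(1)],\qquad \Pi_i=k^2b_i^{-1}e^{ikT}[1+o(1)].
$$
For $\tau\le T$ the new solution is consequently $[1+o(1)]W_i+o(1)W_i^*$, uniformly in $k$.

Second, at fixed $T$ we replace $\lambda$ on $[\tau_f,T]$ by its linear interpolant on a mesh. As the mesh is refined, $b_t$ and $b_s$ converge uniformly by Eqs. (3) and (7). The solutions of Eq. (10) converge with them, and $W_i$ never vanishes because the mode has a nonzero Wronskian with its conjugate.

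In this way, *the two spectra of any such background are reproduced simultaneously on $[k_1,k_2]$, to any relative accuracy, by a model whose background and modes are all known in closed form.*

## V. Model II: $\lambda\propto\tau^{1+\beta}$

We now obtain a model without kinks. We choose
$$
\lambda=\frac{\tau^{1+\beta}}\beta,\qquad 0<\beta\le\frac1{20},\qquad x\equiv\frac\phi{\sqrt2}=\tau^{-\beta},\qquad \nu\equiv\frac1{2\beta}.\tag{16}
$$
The coefficient of $\lambda$ only fixes the comoving unit of length. The potentials (8) are
$$
U_\ell=\frac{\ell(\ell+1)}{\tau^2}+\frac{\beta^2}{\tau^{2+2\beta}},\qquad \ell=0\ \text{(tensor)},\quad \ell=\beta\ \text{(scalar)}.\tag{17}
$$
Since $\lambda\,d/d\tau=-d/dx$, the background is given by modified Bessel functions of $x$:
$$
b_t=B\sqrt\tau\,(K_\nu+cI_\nu),\qquad b_s=B\sqrt\tau\,(K_{\nu+1}-cI_{\nu+1}),\tag{18}
$$
$$
\hat V=B^2\beta^2x^{2\nu+2}\left[3(K_{\nu+1}-cI_{\nu+1})^2-(K_\nu+cI_\nu)^2\right].\tag{19}
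$$
Here $B>0$ and $c\ge0$ are constants, and the field rolls from a maximum at $x=0$.

We first take $c=0$ and restore it below. Then $\epsilon=(K_\nu/K_{\nu+1})^2<1$ at all times. We denote the functions (18) by $b_\ell=B\sqrt\tau K_\mu(x)$, with $\mu=(\ell+\frac12)/\beta$. They increase with $\tau$, since
$$
\frac{\tau b_\ell'}{b_\ell}=\ell+1+\delta_\ell,\qquad \delta_\ell=\beta x\frac{K_{\mu-1}(x)}{K_\mu(x)}.\tag{20}
$$

Equation (9) has a solution $\chi=b_\ell y$ defined by the Volterra equation
$$
y(0)=1,\qquad y'(\tau)=-k^2\int_0^\tau\frac{b_\ell^2(\tau_1)}{b_\ell^2(\tau)}\,y(\tau_1)\,d\tau_1 .\tag{21}
$$
Near $\tau=0$, $f$ is a combination of $\chi$ and $\chi\int\chi^{-2}d\tau$, so $fb_\ell$ is bounded. Also $y'=O(\tau)$ and $W[f,\chi]=yW[f,b_\ell]+fb_\ell y'$. The amplitudes in Eq. (11) therefore freeze at
$$
D_\ell(k)=\lim_{\tau\to0}W[f,b_\ell]=W[f,\chi].\tag{22}
$$

**Long wavelengths.** We need an estimate of $D_\ell$, both as a boundary condition for the exact solution and for the comparison with the data. Put $\zeta=k\tau$ and $\Lambda=\beta^2k^{2\beta}$, so that $\beta^2x^2=\Lambda\zeta^{-2\beta}$. Evaluating Eq. (22) at $\zeta=1$ gives
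$$
D_\ell=k\,b_\ell(1/k)\,A_\ell(\Lambda),\qquad A_\ell=fY-f_\zeta\, y,\qquad Y=(\ell+1+\delta_\ell)y+y_\zeta .\tag{23}
$$
At $\Lambda=0$ the solutions are Bessel functions, and
$$
|A_\ell(0)|^2=C_\ell\equiv\left[2^\ell\,\Gamma(\ell+\tfrac32)/\Gamma(\tfrac32)\right]^2\ge1 .
$$
We continue to complex $\Lambda$ with $\mathrm{Re}\,\Lambda\ge0$ and $|\Lambda|\le0.01$. The symbol $\Delta$ denotes the change of a quantity from its value at $\Lambda=0$.

For $\zeta\ge1$ we have $f=e^{i\zeta}+\int_\zeta^\infty\sin(\zeta_1-\zeta)\,k^{-2}U_\ell f\,d\zeta_1$. Here $\int_1^\infty|k^{-2}U_\ell|\,d\zeta\le\ell(\ell+1)+|\Lambda|\le1/16$. It follows that
$$
|f|,\,|f_\zeta|\le\tfrac{16}{15}<1.07,\qquad |\Delta f|,\,|\Delta f_\zeta|\le\left(\tfrac{16}{15}\right)^2|\Lambda|\le1.14|\Lambda| .
$$

For $\zeta\le1$ we use the representation [22], valid for $\mathrm{Re}\,x>0$ and $\mu\ge0$,
$$
\frac{K_{\mu-1}(x)}{xK_\mu(x)}=\frac4{\pi^2}\int_0^\infty\frac{dt}{t\,(x^2+t^2)\,|H^{(1)}_\mu(t)|^2}.\tag{24}
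$$
In our case $\mu\ge10$, and the value at $x=0$ is $1/(2\mu-2)$. Hence $\mathrm{Re}\,\delta_\ell\ge0$ and $|\delta_\ell|\le\frac{10}9|\Lambda|\zeta^{-2\beta}$. The kernel of Eq. (21) is
$$
G=(\zeta_1/\zeta)^{2\ell+2}\exp\left(-2\int_{\zeta_1}^\zeta\delta_\ell\,d\ln\zeta\right).
$$
Since $|e^{-z}-1|\le|z|$ for $\mathrm{Re}\,z\ge0$, it satisfies
$$
\int_0^\zeta|G|\,d\zeta_1\le\frac\zeta3,\qquad \int_0^\zeta|\Delta G|\,d\zeta_1\le\frac{20|\Lambda|}{9(3-2\beta)^2}\le0.27|\Lambda| .
$$
Equation (21) then gives $|y|\le1.2$, $|y_\zeta|\le0.4$, $|\Delta y|\le0.39|\Lambda|$ and $|\Delta y_\zeta|\le0.46|\Lambda|$. At $\zeta=1$ we obtain $|Y|\le1.69$ and $|\Delta Y|\le2.21|\Lambda|$, so that
$$
|\Delta A_\ell|\le\left[1.14(1.69+1.2)+1.07(2.21+0.39)\right]|\Lambda|\le6.1|\Lambda| .
$$
We conclude that
$$
A_\ell(\Lambda)=A_\ell(0)\,e^{E_\ell(\Lambda)},\qquad |E_\ell|\le7|\Lambda|,\tag{25}
$$
with $E_\ell$ analytic inside the half-disc.

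**Functional relation.** We now treat arbitrary $k$. With $t=\ln\tau$ and $f=\sqrt\tau\,\psi$, Eq. (9) becomes the generalized Mathieu equation
$$
\psi_{tt}=\left[(\ell+\tfrac12)^2+e^{2(\theta_++t)}+e^{2(\theta_--\beta t)}\right]\psi,\tag{26}
$$
at $\theta_+=\ln k-i\pi/2$ and $\theta_-=\ln\beta$. The next step follows Refs. [15,16].

For general $\theta_\pm$ put $Z_+=e^{\theta_++t}$ and $Z_-=e^{\theta_--\beta t}/\beta$. The Liouville–Green theorem [23] provides solutions, entire in $t$ and $\theta_\pm$, such that
$$
\psi_+\sim\frac{e^{-Z_+}}{\sqrt{2Z_+}},\qquad \psi_-\sim\frac{e^{-Z_-}}{\sqrt{2\beta Z_-}}\qquad\left(Z_\pm\to\infty,\ |\arg Z_\pm|<\tfrac{3\pi}2\right).
$$
By translation of $t$, their Wronskian in $t$ depends only on $\theta=(\beta\theta_++\theta_-)/(1+\beta)$. We call it $Q_\ell(\theta)=W[\psi_+,\psi_-]$. It is real for real $\theta$. Comparing normalizations gives $f=\sqrt{-2ik\tau}\,\psi_+$ and $\chi=B\sqrt{\pi\beta\tau}\,\psi_-$, whence
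$$
D_\ell=B\sqrt{-2\pi i\beta k}\;Q_\ell(\theta_k-i\gamma),\qquad \theta_k=\frac{\ln(\beta k^\beta)}{1+\beta},\qquad \gamma=\frac{\pi\beta}{2(1+\beta)} .\tag{27}
$$

The shifts $\theta_\pm\to\theta_\pm+i\pi$ preserve Eq. (26) and produce new solutions $\tilde\psi_\pm$. The asymptotics give $W[\psi_\pm,\tilde\psi_\pm]=\mp i$. Any four solutions satisfy
$$
W[\psi_+,\psi_-]\,W[\tilde\psi_+,\tilde\psi_-]-W[\psi_+,\tilde\psi_-]\,W[\tilde\psi_+,\psi_-]=W[\psi_+,\tilde\psi_+]\,W[\psi_-,\tilde\psi_-].
$$
After the shift $\theta\to\theta-i\pi/2$, this identity reads, for real $\theta$,
$$
|Q_\ell(\theta+i\pi/2)|^2=1+|Q_\ell(\theta+i\bar\gamma)|^2,\qquad \bar\gamma=\frac\pi2-2\gamma .\tag{28}
$$

**Integral equation.** To invert Eq. (28) we need the zeros and the growth of $Q_\ell$ in the strip $|\mathrm{Im}\,\theta|\le\pi/2$. Take $\theta_\pm=\theta$, and put $w=e^\theta$ and $\rho^2=e^{2t}+e^{-2\beta t}$.

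A zero with $\mathrm{Re}\,w>0$ would give a solution decaying at both ends, for which
$$
\int\left[|\psi_t|^2+(\ell+\tfrac12)^2|\psi|^2+w^2\rho^2|\psi|^2\right]dt=0 .
$$
This requires $w^2<0$, a contradiction. On the edges of the strip $|Q_\ell|\ge1$ by Eq. (28).

For the growth we set $s=\int_0^t\rho\,dt$ and $\Psi=\sqrt\rho\,\psi$. Then $\Psi_{ss}=(w^2+\mathcal U)\Psi$, where
$$
\mathcal U=(\ell+\tfrac12)^2\rho^{-2}+\rho^{-1/2}\partial_s^2\rho^{1/2}=O\left((1+s^2)^{-1}\right).
$$
The Jost solutions are $\Psi_\pm=e^{\mp ws}m_\pm$, with
$$
m_+(s)=1+\int_s^\infty\frac{1-e^{-2w(s_1-s)}}{2w}\,\mathcal U(s_1)\,m_+(s_1)\,ds_1,
$$
and similarly for $m_-$. For $s\ge0$ the fraction is bounded by $\min(s_1,1/|w|)$, so $|m_+|\le\exp\int_0^\infty\min(s,1/|w|)\,|\mathcal U|\,ds$. We evaluate $S(w)=W[\Psi_+,\Psi_-]/(2w)$ at $s=0$. Uniformly in $\mathrm{Re}\,w\ge0$, it tends to $1$ as $w\to\infty$ and is $O(|w|^{-N})$ as $w\to0$, for some $N$.

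At the two ends, $s=e^t+s_++o(1)$ and $s=-e^{-\beta t}/\beta+s_-+o(1)$ with constants $s_\pm$. Hence $Q_\ell=e^{-Mw}S(w)$, where $M=s_--s_+$. The number $-M$ is the continuation to $z=-1/2$ of the Euler beta integral $\int\rho^{-2z}dt$, which gives
$$
M=\frac{\Gamma\!\left(-\frac{\beta}{2+2\beta}\right)\Gamma\!\left(-\frac1{2+2\beta}\right)}{4\sqrt\pi\,(1+\beta)}>0 .\tag{29}
$$

The function $S(w)[w/(1+w)]^N$ is bounded and has no zeros in the right half-plane. It tends to $1$ at infinity, and it is continuous and nonzero on the imaginary axis away from $w=0$. By the canonical factorization theorem [24], $\ln|S|$ is the Poisson integral of its boundary values, up to a multiple of $\mathrm{Re}(1/w)$.

Define $L_\ell(\theta)=\ln|Q_\ell(\theta+i\pi/2)|^2$. It is nonnegative, it is $O(1+|\theta|)$, and it vanishes at $+\infty$. From Eqs. (23), (25) and (27),
$$
\ln Q_\ell(\theta-i\gamma)=-\tfrac12\sigma_\ell\theta+O(1)\quad(\theta\to-\infty),\qquad \sigma_\ell=(2\ell+1)\left(1+\frac1\beta\right).\tag{30}
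$$
This excludes the term in $1/w$. Inside the strip we thus have
$$
\ln Q_\ell(\theta)=-Me^\theta+\int_{-\infty}^\infty\frac{L_\ell(\theta')\,d\theta'}{2\pi\cosh(\theta-\theta')}.\tag{31}
$$
For real $\theta$ and $|\alpha|<\pi/2$, Eq. (31) gives $\ln|Q_\ell(\theta\pm i\alpha)|^2=X_\alpha[L_\ell](\theta)$, where
$$
X_\alpha[L]=-2M\cos\alpha\;e^\theta+\mathcal K_\alpha*L,\qquad \mathcal K_\alpha(\theta)=\frac{\cos\alpha\,\cosh\theta}{\pi(\sinh^2\theta+\cos^2\alpha)}.\tag{32}
$$
The star denotes convolution. The kernel has unit integral and satisfies $\mathcal K_\alpha\ge\pi^{-1}\cos\alpha\;e^{-|\theta|}$.

By Eq. (31), the functions $z\mapsto\ln Q_\ell(\theta+z)/|\theta|$ are locally bounded in the open strip as $\theta\to-\infty$. Vitali's theorem then extends the slope in Eq. (30) to the line $\mathrm{Im}\,z=\bar\gamma$. Equation (28) becomes the TBA equation with its boundary condition,
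$$
L_\ell=\mathcal TL_\ell\equiv\ln\left(1+e^{X_{\bar\gamma}[L_\ell]}\right),\qquad L_\ell=\sigma_\ell\max(-\theta,0)+o(|\theta|)\quad(|\theta|\to\infty).\tag{33}
$$
The scalar and tensor sectors obey the same equation and differ only in the slope $\sigma_\ell$.

**Uniqueness and solution.** The uniqueness theorems of Ref. [25] assume a driving term that grows at both ends, so Eq. (33) needs a separate argument. Write $\mathcal K=\mathcal K_{\bar\gamma}$. Suppose that two continuous functions satisfy the same boundary condition, with $L_-\le\mathcal TL_-$ and $L_+=\mathcal TL_+$. We claim that $L_-\le L_+$.

Put $d=\mathcal K*\max(L_--L_+,0)$ and $q=(1+e^{-X_{\bar\gamma}[L_-]})^{-1}<1$. Convexity of $\ln(1+e^X)$ gives $d\le\mathcal K*(qd)$. Let $h=h_0+|\theta|$. There are positive constants $\kappa_1,\kappa_2$, independent of $h_0$, such that
$$
\mathcal K*h-h\le\kappa_1e^{-|\theta|},\qquad \mathcal K*[(1-q)h]\ge h_0\kappa_2e^{-|\theta|}.
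$$
For $h_0>\kappa_1/\kappa_2$ it follows that $\mathcal K*(qh)<h$ everywhere. The ratio $d/h$ vanishes at both ends. If it had a positive maximum $m$, we would find $d\le m\,\mathcal K*(qh)<mh$ everywhere, which is impossible. Hence $d=0$. This proves the claim, and with it the uniqueness of the solution of Eq. (33).

We now define
$$
L_\ell^{(0)}=\sigma_\ell\max(\theta_0-\theta,0),\qquad e^{\theta_0}=\frac{1+\beta}{2\pi\beta M},\qquad L_\ell^{(n+1)}=\mathcal TL_\ell^{(n)} .\tag{34}
$$
For $\theta\le\theta_0$, the lower bound on the kernel gives
$$
\mathcal K*L_\ell^{(0)}-L_\ell^{(0)}\ge\frac{\sigma_\ell\cos\bar\gamma}\pi\,e^{\theta-\theta_0}\ge2M\cos\bar\gamma\;e^\theta .
$$
Thus $L_\ell^{(0)}\le\mathcal TL_\ell^{(0)}$ everywhere, and the claim gives $L_\ell^{(0)}\le L_\ell$. Since $\mathcal T$ preserves order, the iterates increase and stay below $L_\ell$. By monotone convergence their limit solves Eq. (33), so it equals $L_\ell$.

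Combining Eqs. (11), (27) and (32), we obtain our main result. *For every $k>0$, the frozen spectra of model II are*
$$
\boxed{\;\mathcal P_R=\frac{\beta B^2k}{4\pi}\,e^{X_\gamma[L_\beta](\theta_k)},\qquad \mathcal P_g=\frac{4\beta B^2k}{\pi}\,e^{X_\gamma[L_0](\theta_k)},\qquad L_\ell=\lim_{n\to\infty}\mathcal T^nL_\ell^{(0)}.\;}\tag{35}
$$
No mode equation remains to be integrated, and the functions $L_\ell$ do not depend on $k$. The driving terms cancel in the ratio:
$$
r(k)=16\exp\left\{-\left[\mathcal K_\gamma*(L_\beta-L_0)\right](\theta_k)\right\}.\tag{36}
$$

The functions $L_0^{(n)}$ and $L_\beta^{(n)}-L_0^{(n)}$ are nonnegative and nonincreasing for $n=0$. The iteration preserves this property, because $\ln(1+e^{X+Z})-\ln(1+e^X)$ is nondecreasing in $X$ and $Z$ when $Z\ge0$. The difference $L_\beta-L_0$ therefore falls from infinity to zero. It follows that $r$ increases strictly from $0$ to $16$, and that $n_s-1<n_T$ at every scale, including those where slow roll fails.

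**Comparison with the data.** Let $0<\Lambda\le0.005$, and evaluate background quantities at $\tau=1/k$. The recurrence of $K_\nu$ gives
$$
\epsilon=\frac{\Lambda}{(1+\delta_0)^2},\qquad \delta_\beta=\frac{\Lambda}{1+\delta_0},\qquad 0<\delta_0\le\frac{10}9\Lambda .
$$
Equation (24) also gives $0\le\Lambda\partial_\Lambda\delta_\beta\le\Lambda$. Cauchy's inequalities, applied to Eq. (25) on the disc of radius $\Lambda$ about $\Lambda$, yield $|\Lambda\partial_\Lambda E_\ell|\le14\Lambda$ and $|(\Lambda\partial_\Lambda)^2E_\ell|\le42\Lambda$. Using $d/d\ln k=2\beta\Lambda\partial_\Lambda$ with Eqs. (20) and (23), we find
$$
\left|\ln\frac{8\pi^2\Lambda\,\mathcal P_R}{C_\beta H^2}\right|\le14\Lambda,\qquad \left|\ln\frac{C_\beta\,r}{16\epsilon}\right|\le28\Lambda,\tag{37}
$$
$$
|n_s-1+2\beta+2\delta_\beta|\le56\beta\Lambda,\qquad \left|\frac{dn_s}{d\ln k}\right|\le(4\beta+336\beta^2)\Lambda .\tag{38}
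$$
Thus $\beta$ controls the tilt, the pivot value of $\Lambda$ controls $r$, and $B$ controls the amplitude.

As an example we take $\beta=1/71$ and $\Lambda=4\times10^{-4}$ at the pivot $k_*$. Then $x_*=1.42$ and $C_\beta\simeq1.021$, and Eqs. (37) and (38) give
$$
0.9707<n_s<0.9714,\qquad 0.0061<r<0.0064,\qquad \left|\frac{dn_s}{d\ln k}\right|<5\times10^{-5}.\tag{39}
$$
The amplitude $\mathcal P_R=2.1\times10^{-9}$ corresponds to $H\simeq8.1\times10^{-6}$.

Planck, ACT, SPT and BICEP/Keck give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI gives $n_s=0.9728\pm0.0029$ and $r<0.035$ [5]. The values (39) lie inside both $68\%$ intervals for $n_s$ and below both $95\%$ limits on $r$. By Section IV, there are also models solved entirely in closed form whose spectra are arbitrarily close to these on the observable range.

**End of inflation and reconstruction.** We now restore $c>0$. By Eq. (18), $\epsilon<1$ is equivalent to $K_{\nu+1}-K_\nu>c(I_\nu+I_{\nu+1})$. The left side decreases with $x$ and the right side increases. Inflation therefore ends at any chosen $x_e$ if
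$$
c=\frac{K_{\nu+1}(x_e)-K_\nu(x_e)}{I_{\nu+1}(x_e)+I_\nu(x_e)}.\tag{40}
$$
The comoving Hubble rate at that time is $k_e=\beta x_e/\tau_e$. The functions $f$ do not depend on $c$, so $W_i$ only acquires the term $\pm cW[f,\tilde b]$, where $\tilde b=B\sqrt\tau I_\mu(x)$.

Suppose that $\beta x_e\le0.1$ and $k<k_e$. On $\tau_e\le\tau\le1/k$ we have $0<\tau^2U_\ell\le1/16$. Comparison with the Euler equation shows that $f$ and $\tilde b/\tilde b(1/k)$ are $O((k\tau)^{-1/16})$. Integrating $W[f,\tilde b]'=k^2f\tilde b$ gives $W[f,\tilde b]=O(k\tilde b(1/k))$ at $\tau_e$. The identity above Eq. (22) gives $W[f,b_\ell]=D_\ell[1+O(k\tau_e)]$ there.

Since $x^{-\mu}I_\mu$ increases and $x^\mu K_\mu$ decreases, the relative size of the new term is of order
$$
c\,\frac{I_\mu(k^\beta)}{K_\mu(k^\beta)}\le k\tau_e\,c\,\frac{I_\mu(x_e)}{K_\mu(x_e)}\le k\tau_e\frac{K_{\nu+1}(x_e)}{K_\nu(x_e)}\le1.02\,\frac k{k_e}.
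$$
The spectra at the end of inflation are therefore those of Eq. (35) multiplied by $1+O(k/k_e)$. In our example, $x_e=3.2$ gives $\ln(k_e/k_*)\simeq54.6$ and $k_*/k_e\simeq2\times10^{-24}$.

Finally, Eqs. (4), (18) and (19) give the Jordan-frame variables. For induced gravity, with $F=\xi\varphi^2$, $\xi>0$ and $\omega=1$, we have
$$
x=\sqrt{3+\frac1{2\xi}}\,\ln\frac\varphi{\varphi_0},\qquad V=\xi^2\varphi^4\,\hat V(x),\qquad a=\frac{x^\nu}{B\sqrt\xi\,\varphi\,[K_\nu(x)+cI_\nu(x)]},\tag{41}
$$
where $\varphi_0$ is an integration constant. In the example $\nu=71/2$ is a half-integer, so the potential and the scale factor are elementary functions.

## VI. Conclusions

We have expressed the background and both perturbation sectors of a scalar-tensor theory through one function $\lambda(\tau)$, and have solved two choices of this function.

For model I, both spectra are given in Hankel functions although $z_s/z_t$ varies with time. Finite chains of this solution have continuous potentials with kinks. They approximate the scalar and tensor spectra of a general background together, so closed-form solvability in both sectors is compatible with the observed spectra.

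For model II, the potential is explicit and analytic, and both spectra are given for all $k$ by Eq. (35). The scalar equation is not truncated, in contrast with Ref. [10], and no second field is needed, in contrast with Ref. [14]. The amplitude, the tilt, the tensor-to-scalar ratio and the duration of inflation are set by separate parameters, and the example (39) agrees with the constraints of Ref. [5].

The spectra of model II are exact in the sense usual for integrable models: they are limits of an explicit convergent iteration. We have not reduced them to classical special functions, and we do not know whether a viable analytic model with that stronger property exists. Our comparison uses published marginal constraints rather than a new likelihood analysis. Reheating and nonlinear perturbations have not been treated.
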